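\documentclass[aps,preprint,amsmath,amssymb,amsfonts,prd,nofootinbib]{revtex4}

\begin{document}
\title{Exact Jeans Criteria for Superfluids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine when a self-gravitating superfluid is linearly unstable in dissipative two-fluid hydrodynamics.
For a uniform state with any thermodynamically stable counterflow we obtain the Jeans length in closed form.
It is anisotropic, independent of the transport coefficients, and vanishes at the thermodynamic critical velocity.
The ideal equations have a different threshold, which we also find.
For bounded equilibria, with rotation and persistent currents allowed, we count the growing modes exactly.
These results replace the condition of Hason and Oz, which is sufficient for instability at rest but not necessary.
\end{abstract}

\maketitle

\section{Introduction}

A uniform fluid of mass density $\rho$ collapses under its own weight on scales that sound cannot cross in a free fall time \cite{jeans}.
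A perturbation with wave number $k$ grows when
\begin{equation}
k^2<\frac{4\pi G\rho}{u_1^2}\ ,
\label{jeans}
\end{equation}
where $u_1$ is the adiabatic speed of sound. If the fluid conducts heat, the isothermal speed $u_T$ takes the place of $u_1$ \cite{KatoKumar}.

A superfluid carries a normal flow and a potential super flow, with densities $\rho_n,\rho_s$ and velocities $\vec v_n,\vec v_s$ \cite{LL,Khalatnikov}.
It supports a second sound of speed $u_2$, and the counterflow $\vec w=\vec v_n-\vec v_s$ can persist in equilibrium.
Hason and Oz \cite{HO} posed the Jeans problem for an ideal, uniform superfluid at rest, and arrived at the instability condition
\begin{equation}
k^2<\frac{4\pi G\rho}{u_1^2+\gamma u_2^2}\ ,\qquad \gamma=\frac{c_p}{c_v}=\frac{u_1^2}{u_T^2}\ ,
\label{HOcond}
\end{equation}
where $\gamma$ equals their $1/(1-J)$. They inferred that at low temperature the Jeans length exceeds the normal one by a factor $2/\sqrt3$.

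Later work on superfluid dark matter points in the opposite direction. Hartman, Winther and Mota \cite{HWM} found that the counterflow generated during a collapse suppresses the thermal pressure and helps the collapse along.
For relativistic superfluid stars, Kong, Tian and Zhang \cite{KTZ} gave a canonical energy criterion in the ideal theory, and showed that it agrees with thermodynamic stability for radial perturbations of isentropic stars.
Without gravity, the stability of a finite counterflow has been related to thermodynamic inequalities \cite{AM,GMS}.
We know of no necessary and sufficient Jeans criterion for the two-fluid equations with a background counterflow or with dissipation.

In this letter we derive such criteria. We allow any equation of state that is thermodynamically stable without gravity, and any positive definite matrix of transport coefficients.
Our main result is that a uniform superfluid has exactly one growing mode with wave vector $\vec k$ if
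\begin{equation}
k^2<k_J^2=\frac{4\pi G\rho}{u_*^2}\ ,\qquad
u_*^2=u_T^2-\frac{\rho\left(\frac{\partial\rho_s}{\partial\rho}\right)^2w^2\cos^2\theta}{\rho_s+w\frac{\partial\rho_s}{\partial w}\cos^2\theta}\ ,
\label{main}
\end{equation}
and none otherwise. Here $\theta$ is the angle between $\vec k$ and $\vec w$, the pressure $p$ and $\rho_s$ are functions of $(\rho,T,w)$, and $u_T^2=\partial p/\partial\rho$.
There is no expansion in $w$, in $\rho_s$ or in the dissipation.

When the transport coefficients vanish identically, the instability starts at a wave number $k_I\le k_J$ given by (\ref{kI}) below. With counterflow the inequality can be strict.
At rest $k_I^2=k_J^2=4\pi G\rho/u_T^2$. The Jeans length is then shorter than that of (\ref{jeans}) by a factor $\sqrt\gamma$, and the factor $2/\sqrt3$ does not occur.

A uniform background ignores its own gravitational field, so we also treat true equilibria in a container of any shape.
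The number of growing modes equals the number of negative directions of a static functional (\ref{W}) of one scalar field.
For a sphere of radius $R$ at rest, with or without dissipation, all growing modes are radial. They are counted by the zeros in $0<r<R$ of
\begin{equation}
\Delta(r)=\frac{\partial\left(M(r),S(r)\right)}{\partial(\mu_c,T)}\ ,
\label{Delta}
\end{equation}
where $M(r)$ and $S(r)$ are the enclosed mass and entropy and $\mu_c$ is the central chemical potential.

Several ideas that we use have a history elsewhere.
Counting the unstable modes of a damped system by its energy is the Kelvin--Tait--Chetaev principle, which Cheng, Lin and Wang established for viscous stars made of a normal fluid \cite{CLW}.
Relative streaming is known to shorten the Jeans length of classical media that interact only through gravity \cite{Sweet,CMS}, and dissipation is known to trigger two-stream instabilities \cite{AS}.
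The static theory of isothermal spheres goes back to \cite{Antonov,LBW,Katz}.

We begin with the equations and the counting rule. We then derive (\ref{main}) and its ideal counterpart, compare them with \cite{HO}, and turn to bounded equilibria.
We close with the scope and possible uses of the results.

\section{Gravitational Instability in Two-Fluid Hydrodynamics}

\subsection{Self-gravitating two-fluid equations}

Let $\sigma$ be the entropy per unit volume, $\vec P=\rho_n\vec w$ the momentum density in the frame of the super flow, and $\vec j=\rho\vec v_s+\vec P$ the mass current.
The energy density without gravity is \cite{LL}
\begin{equation}
E=E_0(\rho,\sigma,\vec P)+\vec P\cdot\vec v_s+\tfrac12\rho v_s^2\ ,\qquad dE_0=\mu\,d\rho+T\,d\sigma+\vec w\cdot d\vec P\ .
\end{equation}
With $\nu=\mu+\frac12v_s^2$ and $p=-E_0+\mu\rho+T\sigma+\vec w\cdot\vec P$ we have
\begin{eqnarray}
dE&=&\nu\,d\rho+T\,d\sigma+\vec v_n\cdot d\vec P+\vec j\cdot d\vec v_s\ ,\label{dE}\\
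dp&=&\rho\,d\mu+\sigma\,dT+\vec P\cdot d\vec w\ .\label{dp}
\end{eqnarray}
The gravitational potential obeys $\nabla^2\phi=4\pi G\rho$, and the Landau--Khalatnikov equations \cite{LL,Khalatnikov} read
\begin{equation}
\begin{aligned}
&\partial_t\rho+\nabla\cdot\vec j=0\ ,\\
&\partial_t\sigma+\nabla\cdot(\sigma\vec v_n+\vec q)=F^T\Lambda F/T\ ,\\
&\partial_t\vec v_s+\nabla(\nu+\phi+h)=0\ ,\\
&\partial_tj_i+\partial_k\left(p\,\delta_{ik}+v_{si}j_k+P_iv_{nk}+\Sigma_{ik}\right)=-\rho\,\partial_i\phi\ .
\end{aligned}
\label{eom}
\end{equation}
The dissipative fluxes are
\begin{equation}
(\vec q,\Sigma_{ik},h)=-\Lambda F\ ,\qquad F=\left(\nabla T,\ \partial_{(i}v_{nk)},\ \nabla\cdot(\vec j-\rho\vec v_n)\right)\ .
\end{equation}
The matrix $\Lambda$ depends on the local state. It contains the heat conductivity, the viscosities and the cross terms that counterflow permits.
Using (\ref{dp}) and $\nabla\times\vec v_s=0$, we can trade the last equation of (\ref{eom}) for
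\begin{equation}
\partial_tP_i+\partial_k(P_iv_{nk})+P_k\partial_iv_{nk}+\sigma\partial_iT=\rho\,\partial_ih-\partial_k\Sigma_{ik}\ .
\label{Peq}
\end{equation}
The potential has dropped out, because gravity accelerates the two flows equally.

The first three equations of (\ref{eom}) and equation (\ref{Peq}) keep their form in a frame that rotates with constant angular velocity $\vec\Omega$.
One measures both velocities in that frame and adds $-\frac12(\vec\Omega\times\vec x)^2$ to $\phi$.
We will use only these four equations, so a steadily rotating container is included.

An equilibrium is a smooth time independent state with
\begin{equation}
\vec v_n=0\ ,\qquad T={\rm const}\ ,\qquad \nu+\phi={\rm const}\ ,\qquad \nabla\cdot\vec j=0\ ,
\label{equil}
\end{equation}
and with $\vec j=\rho_s\vec v_s$ tangent to any walls. We assume that at every point of it, walls included,
\begin{itemize}
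\item[(A)] the Hessian of $E(\rho,\sigma,\vec P,\vec v_s)$ is positive definite;
\item[(B)] the symmetric part of $\Lambda$ is positive definite.
\end{itemize}
At $\vec v_n=0$ the Hessian form is unchanged if $\vec j$ replaces $\vec P$ as a variable, so (A) is the set of thermodynamic inequalities of Andreev and Melnikovsky \cite{AM}.
At rest it says that $\rho_n$, $\rho_s$, $c_v$ and $u_T^2$ are positive.
By the ideal theory we mean that (B) is replaced by $\Lambda=0$.

\subsection{Linear perturbations and their energy}

We treat two settings together. The first is a plane wave with $\vec k\neq0$ on a uniform state, whose own field is ignored as usual. Integrals then stand for spatial averages.

The second is an equilibrium that fills a bounded, connected container ${\cal C}$ with a smooth insulating wall.
On the wall $\delta\vec v_n$ vanishes, and so do the normal components of $\delta\vec j$ and $\vec q$. The perturbed potential decays at infinity.
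The quantities $\int\delta\rho$, $\int\delta\sigma$ and the circulations of $\delta\vec v_s$ are conserved at linear order. They vanish on any growing mode, and we set them to zero.

In both settings $\delta\vec v_s=\nabla\eta$. We collect the perturbations and their conjugates in
\begin{equation}
U=(\delta\rho,\delta\sigma,\delta\vec P,\eta)\ ,\qquad
V=(a,\tau,\vec v,b)=(\delta\nu+\delta\phi,\ \delta T,\ \delta\vec v_n,\ -\nabla\cdot\delta\vec j)\ .
\end{equation}
Additive constants in $\eta$, $a$ and $\tau$ play no role, and we subtract their means. The linearized equations are
\begin{equation}
\begin{aligned}
&\partial_t\delta\rho=b\ ,\qquad \partial_t\delta\sigma=-\nabla\cdot(\sigma\vec v+\vec q)\ ,\qquad \partial_t\eta=-a-h\ ,\\
&\partial_t\delta P_i=-\partial_k(P_iv_k)-P_k\partial_iv_k-\sigma\partial_i\tau+\rho\,\partial_ih-\partial_k\Sigma_{ik}\ ,
\end{aligned}
\label{lin}
\end{equation}
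with $F=\left(\nabla\tau,\ \partial_{(i}v_{k)},\ -b-\nabla\cdot(\rho\vec v)\right)$.

Define the pairing $\langle V',U\rangle=\int(\bar a'\delta\rho+\bar\tau'\delta\sigma+\bar v'_i\delta P_i+\bar b'\eta)$, where a bar is complex conjugation.
After an integration by parts, (\ref{lin}) states that for every $V'$ with $\vec v\,'=0$ on the wall
\begin{equation}
\langle V',\partial_tU\rangle=-B(V',V)\ ,
\label{weak}
\end{equation}
\begin{equation}
B(V',V)=\int\Big[F'^\dagger\Lambda F+(\bar b'a-\bar a'b)+\sigma(\bar v'_i\partial_i\tau-v_i\partial_i\bar\tau')+P_i(\bar v'_k\partial_kv_i-v_k\partial_k\bar v'_i)\Big]\ .
\label{B}
\end{equation}
The second variation of the energy is
\begin{equation}
Q(U)=\langle V,U\rangle=Q_0(U)-\frac1{4\pi G}\int_{\mathbb R^3}|\nabla\delta\phi|^2\ ,
\label{Q}
\end{equation}
where $Q_0$ is the integral of the Hessian form of $E$, and is positive by (A).
For $V'=V$ the last three terms of (\ref{B}) are imaginary. Hence
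\begin{equation}
\frac{dQ}{dt}=-2D\ ,\qquad D={\rm Re}\int F^\dagger\Lambda F\ \ge 0\ .
\label{diss}
\end{equation}

\subsection{Counting the Growing Modes}
\label{seccount}

Write (\ref{lin}) as $\partial_tU=AU$. Let $X_+$ and $X_0$ be spanned by the generalized eigenvectors of $A$ whose eigenvalues $\lambda=-i\omega$ have ${\rm Re}\,\lambda>0$ and ${\rm Re}\,\lambda=0$, respectively.
The space of perturbations splits as
\begin{equation}
X=X_+\oplus X_0\oplus X_-\ ,
\label{split}
\end{equation}
where $X_+$ and $X_0$ have finite dimension and solutions in $X_-$ decay exponentially.
For a plane wave this is clear, since $A$ is a $6\times6$ matrix. For a container we prove it in Sec.~\ref{secspec}.
The number of growing modes is $N=\dim X_+$. We compare it with $n_-(Q)$, the largest dimension of a subspace on which $Q$ is negative definite.

Two facts are needed. First, by (B), $D=0$ forces $F=0$, and so $\tau=\vec v=b=0$. Thus
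\begin{equation}
D=0\quad\Longrightarrow\quad \vec v=0\ ,\quad AU=(0,0,0,-a)\ .
\label{fact1}
\end{equation}
Second, $\vec w$ is a function of $(\rho,\sigma,\vec P)$ alone and $\nabla\eta=\vec v-\delta\vec w$. Thus
\begin{equation}
\delta\rho=\delta\sigma=0\ ,\quad\delta\vec P=\vec v=0\quad\Longrightarrow\quad U=0\ .
\label{fact2}
\end{equation}

Consider $X_0$. An eigenvector with imaginary $\lambda$ has constant $Q$, so $D=0$.
If $\lambda\ne0$, then (\ref{fact1}) and (\ref{fact2}) give $U=0$. If $\lambda=0$, then (\ref{fact1}) gives $a=0$, so that $V=0$ and $U$ lies in the kernel of $Q$.
Suppose now that $AU_1=U_0$ and $AU_0=0$. Then $Q$ is constant on the solution $U_1+tU_0$, so $D(U_1)=0$.
By (\ref{fact1}) the first three entries of $U_0$ vanish, and (\ref{fact2}) gives $U_0=0$.
There are therefore no Jordan chains, and all of $X_0$ lies in the kernel of $Q$.

On $X_-$ the energy decreases to zero, so $Q\ge0$ on $X_0\oplus X_-$. This subspace has codimension $N$, which shows that $n_-(Q)\le N$.

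Solutions in $X_+$ vanish as $t\to-\infty$, so there $Q=-2\int_{-\infty}^0D\,dt\le0$.
If equality holds, $D$ vanishes at all negative times. By (\ref{fact1}), $\delta\rho$, $\delta\sigma$ and $\delta\vec P$ are then constant in time, hence zero, and (\ref{fact2}) gives $U=0$.
So $Q$ is negative definite on $X_+$, and we conclude that
\begin{equation}
N=n_-(Q)\ .
\label{count}
\end{equation}
The right hand side does not involve $\Lambda$. The result holds at marginal equilibria as well.

We can also bound the frequencies. Since $\partial^2E/\partial v_{si}\partial v_{sk}=\rho\,\delta_{ik}$, the Schwarz inequality for the Hessian gives $Q_0\ge\int|\delta\vec j|^2/\rho$.
Let $I=\int|\nabla\delta\phi|^2$. A growing mode has $Q<0$, and therefore $\int|\delta\vec j|^2<\rho_{\max}I/4\pi G$.
Multiplying the continuity equation by $\delta\bar\phi$ and integrating gives $|\omega|^2I\le(4\pi G)^2\int|\delta\vec j|^2$. Every growing mode thus obeys
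\begin{equation}
|\omega|^2<4\pi G\rho_{\max}\ .
\end{equation}

\subsection{Instability Conditions for a Uniform Superfluid}

For a wave $\exp(i\vec k\cdot\vec x-i\omega t)$ we have $\delta\phi=-4\pi G\,\delta\rho/k^2$. Let $\hat k=\vec k/k$ and $\delta\vec v_s=y\hat k$.
We use $y$ in place of $\eta$ as the last entry of $U$. Then
\begin{equation}
Q=U^\dagger{\sf H}U-\frac{4\pi G}{k^2}|e^TU|^2\ ,
\label{Qk}
\end{equation}
where ${\sf H}$ is a real, positive definite $6\times6$ matrix and $e^TU=\delta\rho$. By (\ref{dE}), ${\sf H}U=(\delta\nu,\delta T,\vec v,\hat k\cdot\delta\vec j)$.

\subsubsection{Dissipative flow}

The negative term in (\ref{Qk}) has rank one, so $n_-(Q)\le1$. To decide between zero and one, we minimize $Q_0$ at fixed $\delta\rho$.
At the minimum $\delta T$, $\vec v$ and $\hat k\cdot\delta\vec j$ vanish, and $Q_0=\delta\bar\nu\,\delta\rho$.

For variations at fixed $T$ and $\vec v_n=0$ we have $\vec j=\rho_s\vec v_s$, $w=|\vec v_s|$ and $d(E-T\sigma)=\nu\,d\rho+\vec j\cdot d\vec v_s$.
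The Maxwell relation of this differential, together with (\ref{dp}), gives
\begin{equation}
\begin{aligned}
\delta\nu&=\frac{u_T^2}{\rho}\,\delta\rho+\frac{\partial\rho_s}{\partial\rho}(\hat k\cdot\vec v_s)\,y\ ,\\
\hat k\cdot\delta\vec j&=\frac{\partial\rho_s}{\partial\rho}(\hat k\cdot\vec v_s)\,\delta\rho+\left(\rho_s+w\frac{\partial\rho_s}{\partial w}\cos^2\theta\right)y\ .
\end{aligned}
\end{equation}
The matrix of this system is a Schur complement of ${\sf H}$, so it is positive definite.
Setting the second line to zero and eliminating $y$, we find
\begin{equation}
\min Q_0=\frac{|\delta\rho|^2}{e^T{\sf H}^{-1}e}=\frac{u_*^2}{\rho}\,|\delta\rho|^2\ ,
\label{minQ}
\end{equation}
with $u_*$ as in (\ref{main}) and $0<u_*^2\le u_T^2$. Hence $n_-(Q)=1$ precisely when $k^2<4\pi G\rho/u_*^2$, and (\ref{count}) proves (\ref{main}).
For $k>k_J$ the form $Q$ has no kernel, so all six modes decay.

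Along the flow, $u_*^2>0$ is the inequality
\begin{equation}
u_T^2\,\frac{\partial(\rho_sw)}{\partial w}>\rho\left(\frac{\partial(\rho_sw)}{\partial\rho}\right)^2\ .
\label{AMineq}
\end{equation}
Andreev and Melnikovsky found that in the phonon-roton model this is the first of their inequalities to fail as $w$ increases, and it defines their critical velocity \cite{AM} (see also \cite{GMS}).
As that velocity is approached, $u_*\to0$ and the Jeans length along the flow tends to zero.

\subsubsection{Ideal flow}

For $\Lambda=0$ and phase velocity $c=\omega/k$, equations (\ref{lin}) become $cU={\sf S}({\sf H}U+e\,\delta\phi)$. The real symmetric matrix ${\sf S}$ acts as
\begin{equation}
{\sf S}\,(a,\tau,\vec v,\xi)=\left(\xi,\ \ \sigma\,\hat k\cdot\vec v,\ \ \sigma\tau\hat k+(\hat k\cdot\vec v)\vec P+(\vec P\cdot\vec v)\hat k,\ \ a\right)\ .
\end{equation}
Because ${\sf H}>0$, the matrix ${\sf SH}$ has real eigenvalues $c_i$ and real eigenvectors with $r_i^T{\sf H}r_j=\delta_{ij}$. These are the waves in the absence of gravity.
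It follows that ${\sf H}^{-1}=\sum r_ir_i^T$ and ${\sf S}=\sum c_ir_ir_i^T$. The weights $z_i=(e^Tr_i)^2$ therefore satisfy
\begin{equation}
\sum z_i=\frac{\rho}{u_*^2}\ ,\qquad \sum z_ic_i=e^T{\sf S}e=0\ ,\qquad \sum z_ic_i^2=e^T{\sf SHS}e=\rho\ .
\label{sums}
\end{equation}
Gravity is a perturbation of rank one, and the characteristic equation is
\begin{equation}
\left(1-\frac{4\pi G}{k^2}\chi(c)\right)\prod_i(c-c_i)=0\ ,\qquad \chi(c)=\sum_{c_i\ne0}\frac{z_ic_i}{c_i-c}\ .
\label{chi}
\end{equation}
Here $\chi=-\delta\rho/\delta\phi$ is the density response to an external potential.

Let $\chi$ have $m$ distinct poles. Then $m$ roots of (\ref{chi}) solve $4\pi G\chi(c)=k^2$, and the others are among the real numbers $c_i$.
By (\ref{sums}) there are poles of both signs. Let $c_-<0<c_+$ be the two that enclose the origin.
Between neighboring poles of the same sign, $\chi$ runs from $-\infty$ to $+\infty$ as $|c|$ increases.
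This accounts for $m-2$ real roots. At most one pair of roots is complex, so at most one mode grows.

On the interval $(c_-,c_+)$ each nonzero term of $\chi$ is positive and strictly convex, and $\chi\to+\infty$ at both ends. Define
\begin{equation}
k_I^2=4\pi G\min_{c_-<c<c_+}\chi(c)\ .
\label{kI}
\end{equation}
For $k\ge k_I$ the last two roots lie in this interval, and no mode grows exponentially. They merge at $k=k_I$.
For $k$ slightly below $k_I$ they stay near the minimum, where there is no real solution, so they form a complex pair.
Thus $k_I$ is exactly the upper end of the set of unstable wave numbers.

At smaller $k$ the pair may return to the real axis outside $[c_-,c_+]$.
Counting sign changes in each interval shows that, for $k<k_I$, this happens if and only if $4\pi G\chi(c)=k^2$ has a real solution with $c\chi'(c)\le0$.
Long waves are always unstable, since $\chi\simeq-\rho/c^2$ at large $c$ gives $\omega^2\to-4\pi G\rho$.

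Finally, $\min\chi\le\chi(0)\le\sum z_i$, so $k_I\le k_J$. Waves with $k_I<k<k_J$ oscillate in the ideal theory and grow under any dissipation obeying (B), however weak.

\subsection{Comparison to the Hason--Oz Condition}

\subsubsection{The Limit of Zero Counterflow}

Around an equilibrium at rest, uniform or not, the ideal equations give $\partial_t\delta\vec j=-\rho\nabla a-\sigma\nabla\tau$ and $\partial_t\vec v=-\nabla a-(\sigma/\rho_n)\nabla\tau$. Hence
\begin{equation}
\partial_t^2\begin{pmatrix}\delta\rho\\ \delta\sigma\end{pmatrix}=\nabla\cdot\left[{\sf M}\,\nabla\begin{pmatrix}a\\ \tau\end{pmatrix}\right]\ ,\qquad
{\sf M}=\begin{pmatrix}\rho&\sigma\\ \sigma&\sigma^2/\rho_n\end{pmatrix}\ .
\label{wave}
\end{equation}
In a uniform state, with $s=\sigma/\rho$, this reads
\begin{equation}
\partial_t^2\delta\rho=\nabla^2\delta p+4\pi G\rho\,\delta\rho\ ,\qquad \partial_t^2\delta s=\frac{\rho_s}{\rho_n}s^2\,\nabla^2\delta T\ .
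\label{rest}
\end{equation}
As in \cite{HO}, let $u_2^2=\rho_ss^2T/\rho_nc_p$. We express $\delta p$ and $\delta T$ through $\delta\rho$ and $\delta s$, and use $(\partial p/\partial s)_\rho(\partial T/\partial\rho)_s=(u_1^2-u_T^2)\,T/c_v$. The dispersion relation is
\begin{equation}
\left(\omega^2+4\pi G\rho-u_1^2k^2\right)\left(\omega^2-\gamma u_2^2k^2\right)=(\gamma-1)\,u_1^2u_2^2k^4\ .
\label{restdisp}
\end{equation}
Both roots $\omega^2$ are real, and the larger is at least $\gamma u_2^2k^2$. The two sounds are thus never unstable together.
The product of the roots is $\gamma u_2^2k^2(u_T^2k^2-4\pi G\rho)$, so one mode grows exactly when
\begin{equation}
k^2<\frac{4\pi G\rho}{u_T^2}\ .
\end{equation}
This holds for every $\rho_s>0$. The counterflow carries away the heat of compression, as observed in \cite{HWM}, and plays the part that conduction plays in a normal fluid.

The disagreement with \cite{HO} has two sources. The first is that (\ref{HOcond}) says that the \emph{sum} of the roots of (\ref{restdisp}) is negative, which is more than instability requires.
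The second is an additional term $(\rho_s/\rho_n)s\nabla^2\phi$ in their version of the entropy equation (\ref{rest}).
It arises from writing (\ref{dp}) with $d(\mu+\phi)$ in place of $d\mu$, while also using $\mu+\phi$ in the equation for $\vec v_s$.
That combination cancels the gravitational force on the super flow. A uniform sample in free fall would then develop a counterflow, in conflict with the equivalence principle.

\subsubsection{The Low Temperature Limit}

When the normal component is a gas of phonons, the free energy is \cite{AM}
\begin{equation}
E_0-T\sigma-\vec w\cdot\vec P=\varepsilon(\rho)-\Psi\ ,\qquad \Psi=\frac{\pi^2T^4}{90\hbar^3u_1^3}\left(1-\frac{w^2}{u_1^2}\right)^{-2}\ ,
\end{equation}
with $u_1^2=\rho\,\varepsilon''(\rho)$. We assume that $\Gamma=d\ln u_1/d\ln\rho$ is positive, fix $\rho$ and $w<u_1$, and let $T\to0$.

Since $\sigma\propto T^3$ and $\vec P\propto T^4$, we pass to the variables $\delta\sigma/T$ and $\delta\vec P/T^2$.
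Then ${\sf S}$ is independent of $T$, and the Hessian of $E$ is a fixed block diagonal matrix up to terms of order $T^2$.
The condensate block is $u_1^2\delta\rho^2/\rho+2\,\delta\rho\,\vec v_s\cdot\delta\vec v_s+\rho\,\delta\vec v_s^{\,2}$, which is positive for $w<u_1$.
The phonon block is the rescaled inverse of the Hessian of $\Psi(T,\vec w)$.
It is positive because $\Psi_{TT}>0$, $\Psi_w/w>0$, and $\Psi_{TT}\Psi_{ww}-\Psi_{Tw}^2$ is a positive multiple of $3-w^2/u_1^2$.
So (A) holds at small $T$. As $\rho_s\to\rho$ together with its derivatives, (\ref{main}) gives
\begin{equation}
k_J^2\to\frac{4\pi G\rho}{u_1^2-w^2\cos^2\theta}\ .
\label{lowJ}
\end{equation}

For the ideal threshold take $\hat k$ along $\vec v_s$, so that the transverse modes decouple. Let $x=c-w$ be the phase velocity relative to the condensate.
The condensate block has $x=\pm u_1$ and contributes $\rho/(u_1^2-x^2)$ to $\chi$.
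The phonon block has the equations of a relativistic fluid of pressure $\Psi$ and rest energy density $3\Psi$, with $u_1$ as the speed of light, moving with velocity $-w$. Its waves travel at
\begin{equation}
x_\pm=\frac{-w\pm u_2}{1\mp wu_2/u_1^2}\ ,\qquad u_2=\frac{u_1}{\sqrt3}\ ,
\end{equation}
and $-u_1<x_-<-w<x_+<u_1$.

The weights of these two waves tend to zero, but they are not zero.
To see this, let $\epsilon$ be the energy density of the phonons, which is proportional to $u_1$ at fixed $\sigma$ and $\vec P$. To leading order
\begin{equation}
x\,\delta\rho=\rho y+\delta P\ ,\qquad x\rho y=u_1^2\delta\rho+\Gamma\delta\epsilon\ ,\qquad x\,\delta\epsilon=u_1^2\delta P\ ,
\end{equation}
so that $(x^2-u_1^2)\delta\rho=(\Gamma+x^2/u_1^2)\delta\epsilon$.
Here $\delta\epsilon\neq0$, since otherwise $\delta P$ and $\delta\sigma$ would both vanish. Hence $\delta\rho\neq0$, and the poles $c_\pm$ tend to $w+x_\pm$.

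Between these poles the two phonon terms of $\chi$ are positive and tend to zero pointwise.
The minimum in (\ref{kI}) therefore tends to the infimum of $\rho/(u_1^2-x^2)$ over $x_-<x<x_+$:
\begin{equation}
k_I^2\to\frac{4\pi G\rho}{u_1^2-w_*^2}\ ,\qquad w_*=\max\left\{0,\ \frac{w-u_2}{1-wu_2/u_1^2}\right\}\ .
\label{lowI}
\end{equation}
At $w=0$ both (\ref{lowJ}) and (\ref{lowI}) reduce to (\ref{jeans}), with no factor $2/\sqrt3$.
For $w>0$ we have $w_*<w$, so the two thresholds differ.
In this limit the ideal threshold is unaffected by the flow until $w$ exceeds the speed of second sound.

\subsection{Instability Conditions for Bounded Equilibria}

\subsubsection{The spectrum}
\label{secspec}

We first prove (\ref{split}) for a container. Let a dot denote functions of zero mean on ${\cal C}$, and put
\begin{equation}
X=\dot L^2\times\dot L^2\times(L^2)^3\times\dot H^1\ ,\qquad Y=\dot L^2\times\dot H^1\times(H_0^1)^3\times\dot L^2\ .
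\end{equation}
The space $Y$ is dense in the dual $X^*$. For $U\in X$, we read $b$ as the functional $\eta'\mapsto\int\nabla\bar\eta'\cdot\delta\vec j$.
The operator $A$ is defined by (\ref{weak}) with $V,V'\in Y$, which encodes all the wall conditions.

By (\ref{lin}), $A=A_0+A_1$, where $A_0$ omits $\delta\phi$ and $A_1U=(0,0,0,-\delta\phi)$.
The map $\delta\rho\mapsto\delta\phi$ is bounded from $L^2({\cal C})$ to $H^2({\cal C})$, so $A_1$ is compact on $X$.

Consider $A_0$, and omit $\delta\phi$ from $V$ for the moment. By (A) the map $U\mapsto V$ is an isomorphism of $X$ onto $X^*$, and $(V',V)_*=\langle V',U\rangle$ is an inner product on $X^*$.
The form $B$ is bounded on $Y$. With $V_\perp=(0,\tau,\vec v,b)$, assumption (B) and the Korn and Poincar\'e inequalities give
\begin{equation}
\|V_\perp\|_Y^2\lesssim{\rm Re}\,B(V,V)\ .
\end{equation}
Since $(V,V)_*$ controls $\|a\|^2$, the form $B$ is closed and sectorial in $X^*$.
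Such a form defines the generator of an analytic semigroup (\cite{Kato}, Theorems VI.2.1 and IX.1.24). Here the generator is $A_0$.

The equation $(\lambda-A_0)U=f$ reads $\lambda(V',V)_*+B(V',V)=\langle V',f\rangle$. For ${\rm Re}\,\lambda>0$ it has a unique solution by the Lax--Milgram lemma.
Take in turn $V'=V$, $V'=(a,0,0,0)$ and $V'=(0,0,0,a)$. With constants independent of $\lambda$, we get
\begin{equation}
\begin{aligned}
\|V_\perp\|_Y^2&\lesssim\|f\|\,\|V\|_Y\ ,\\
|\lambda|\,\|a\|&\lesssim\|f\|+(1+|\lambda|)\|V_\perp\|_Y\ ,\\
\|a\|&\lesssim\|f\|+(1+|\lambda|)\|V_\perp\|_Y+|\lambda|\,\|a\|\ .
\end{aligned}
\end{equation}
Together these give $\|V\|_Y\lesssim(1+|\lambda|)^2\|f\|$.
The resolvent stays bounded as $\lambda$ approaches any point of the imaginary axis, so that axis contains no spectrum of $A_0$.
The spectrum is closed and lies in a sector. It is therefore contained in ${\rm Re}\,\lambda\le-2\lambda_0$ for some $\lambda_0>0$.

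As a bounded perturbation of $A_0$, the operator $A$ also generates an analytic semigroup.
The analytic Fredholm theorem, applied to $1-A_1(\lambda-A_0)^{-1}$, shows that its spectrum in ${\rm Re}\,\lambda\ge-\lambda_0$ consists of finitely many eigenvalues of finite algebraic multiplicity.
We split off those with ${\rm Re}\,\lambda\ge0$ by their spectral projections.
The growth bound of an analytic semigroup equals its spectral bound \cite{EN}, so the remainder decays exponentially. This proves (\ref{split}), and with it (\ref{count}).

\subsubsection{The Jeans functional}

The count can be reduced to one scalar field. We may take all perturbations real. For $\psi$ decaying at infinity, consider
\begin{equation}
Q_0(U)+2\int_{\cal C}\psi\,\delta\rho+\frac1{4\pi G}\int_{\mathbb R^3}|\nabla\psi|^2\ .
\end{equation}
This form is positive definite in $U$ alone and in $\psi$ alone. Completing the square shows that minimizing over either variable preserves $n_-$.
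The minimum over $\psi$ is $Q$.

To minimize over $U$, we impose $\int\delta\rho=\int\delta\sigma=0$ with constant multipliers $\alpha$ and $\beta$.
The minimum over $(\delta\rho,\delta\sigma,\delta\vec P)$ is then a pointwise Legendre transform.
At $\vec v_n=0$ the Legendre transform of $E$ is the pressure, $p(\nu,T,\vec v_s)=\nu\rho+T\sigma-E$. Writing $p''$ for its Hessian form, we obtain
\begin{equation}
\begin{gathered}
N=n_-(W)\ ,\\
W[\psi]=\frac1{4\pi G}\int_{\mathbb R^3}|\nabla\psi|^2-\max_\eta\,\min_{\alpha,\beta}\int_{\cal C}p''\left[\alpha-\psi,\ \beta,\ \nabla\eta\right]\ .
\end{gathered}
\label{W}
\end{equation}
An equilibrium (\ref{equil}) is unstable if and only if $W[\psi]<0$ for some $\psi$. No symmetry of the container or of the currents has been assumed.

\subsubsection{Ideal equilibria at rest}

At rest the same count holds without dissipation. The matrix in (\ref{wave}) has determinant $\sigma^2\rho_s/\rho_n$ and is positive definite.
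The walls impose Neumann conditions on $(a,\tau)$. The operator ${\cal K}=-\nabla\cdot{\sf M}\nabla$ thus has a compact positive inverse on pairs $Z=(\delta\rho,\delta\sigma)$ of zero mean.

The energy separates as $Q=Q_1(Z)+\int(\rho_n|\vec v|^2+\rho_s|\nabla\eta|^2)$. Equation (\ref{wave}) is a self-adjoint problem with Rayleigh quotient
\begin{equation}
\omega^2=\frac{Q_1(Z)}{\langle Z,{\cal K}^{-1}Z\rangle}\ .
\end{equation}
The local part of $Q_1$ is equivalent to the squared $L^2$ norm, and its gravitational part is bounded by a multiple of the denominator.
The spectrum is therefore discrete and bounded below. By the min-max principle the number of negative $\omega^2$ is $n_-(Q_1)=n_-(W)$.

The argument needs $\rho_s>0$. In an ideal normal fluid ${\sf M}$ is singular, because entropy cannot move relative to the mass.

\subsubsection{Spheres}

A spherical equilibrium at rest solves $\nabla^2\mu=-4\pi G\rho(\mu,T)$ with $\mu(0)=\mu_c$.

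Take first $\psi=f(r)Y_{\ell m}$ with $\ell\ge1$. At rest $\nabla\eta$ enters $p''$ only through $-\rho_s|\nabla\eta|^2$, and the angular integral decouples $\alpha$ and $\beta$ from $\psi$.
All three therefore vanish in (\ref{W}), which leaves
\begin{equation}
4\pi G\,W=\int_0^\infty\left[f'^2+\frac{\ell(\ell+1)}{r^2}f^2-4\pi G\frac{\partial\rho}{\partial\mu}f^2\right]r^2dr\ ,
\end{equation}
with $\partial\rho/\partial\mu$ set to zero for $r>R$.
As in the classical Antonov--Lebovitz argument, we compare with a translation.
The field $g=\phi'>0$ solves the Euler--Lagrange equation for $\ell=1$ on both sides of the wall, and $g'$ drops by $4\pi G\rho(R)$ across it. An integration by parts gives
\begin{equation}
4\pi G\,W=\int_0^\infty\left[g^2\left(\frac{d}{dr}\frac fg\right)^2+\frac{\ell(\ell+1)-2}{r^2}f^2\right]r^2dr+\frac{4\pi G\rho(R)R^2}{g(R)}f(R)^2\ \ge0\ .
\end{equation}
So $Q\ge0$ in every sector with $\ell\ge1$, and all growing modes are radial.

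For the radial modes we vary the size of the ball, as in Smale's proof of the Morse index theorem \cite{Smale}.
Restrict the equilibrium to the ball of radius $r\le R$. On radial $Z$ of zero mean in this ball, let $\kappa_1(r)\ge\kappa_2(r)\ge\dots$ be the eigenvalues of the compact form $\int|\nabla\delta\phi|^2/4\pi G$ relative to $Q_0$.
Then $N$ is the number of $\kappa_n(R)$ that exceed one.
Rescaling to the unit ball shows that each $\kappa_n(r)$ is continuous and tends to zero with $r$. Extending trial functions by zero shows that it is nondecreasing.

An eigenfunction with $\kappa=1$ has constant $\delta T$ and constant $\delta\mu+\delta\phi$.
It is thus a regular solution of the linearized equilibrium equation, that is, a variation of $(\mu_c,T)$, and it obeys $\delta M(r)=\delta S(r)=0$. The converse holds too.
The multiplicity of $\kappa=1$ is therefore the nullity of the Jacobian matrix in (\ref{Delta}).

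No $\kappa_n$ can equal one at two radii $r_1<r_2$. If it did, some combination of the first $n$ eigenfunctions for $r_1$, extended by zero, would be orthogonal to the first $n-1$ eigenfunctions for $r_2$.
Its Rayleigh quotient would be at least one, so it would be an eigenfunction for $r_2$ with $\kappa=1$.
But it vanishes on a shell, and so it vanishes everywhere by uniqueness for the radial equation.

Each $\kappa_n$ that exceeds one at $R$ has thus crossed one exactly once, and
\begin{equation}
N=\#\left\{\,0<r<R\ :\ \Delta(r)=0\,\right\}\ ,
\label{sphere}
\end{equation}
where a zero counts twice if the whole Jacobian matrix vanishes there.
The first zero of $\Delta$ is the exact Jeans radius. It is the turning point at which the sphere ceases to maximize the entropy at fixed mass and energy \cite{Antonov,LBW,Katz}.
In a superfluid this gravothermal instability is dynamical, and proceeds with no heat conduction at all.

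Such zeros do occur. For a condensate with constant $u_1$ and its phonons, $p=p_0e^{\mu/u_1^2}+\Psi(T)$.
Then $\Delta$ is a positive multiple of $\partial M/\partial\mu_c$ for Emden's isothermal sphere, which first vanishes at a density contrast of about $32$ \cite{LBW}.

\subsection{Discussion}

With dissipation, the onset of gravitational instability in a superfluid is fixed by static thermodynamics.
The speed of second sound and the transport coefficients affect how fast a mode grows, but they do not appear in (\ref{main}) or (\ref{W}).

Equation (\ref{main}) can also be read as a limit on the counterflow. A wave of length $L$ along the flow grows once $u_*^2<G\rho L^2/\pi$, which happens before (\ref{AMineq}) fails.
At low temperature the limit is $w^2=u_1^2-G\rho L^2/\pi$.
This may matter for superfluid dark matter \cite{SDM}, whose cores have sizes comparable to the Jeans length, so that the correction to the critical velocity need not be small.

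Our analysis is linear and Newtonian, and concerns a single species that is superfluid throughout and free of vortices.
In practice vortices may limit the counterflow well before the thermodynamic critical velocity is reached.
Hydrodynamics also requires wavelengths above the mean free path and the healing length, which cuts off the divergence of $k_J$.
For nonuniform equilibria with counterflow we have obtained the count only in the dissipative theory.
An application to neutron stars would require the charged component, vortices and general relativity to be included.

\end{document}
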